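\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Id}{\mathrm{Id}}
\def\proof{\noindent\textbf{Proof. }}
\def\rmk{\noindent\textbf{Remark. }}
\def\ep{$\Box$\medskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{define}[theo]{Definition}

\begin{document}

\noindent{\Large\textbf{Equilibria of point charges: the typical case of Maxwell's problem}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textbf{Abstract.}
We count the equilibria of the field of $n$ point charges placed at arbitrary sites of $\R^3$.
For independent centred Gaussian charges, we prove that their mean number is $O(n)$, uniformly in the sites, and this order is optimal.
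We also prove that any charges have $O(n\log^4(n/\delta))$ equilibria after most changes of relative size $\delta$.
Hence Maxwell's bound $(n-1)^2$ fails for a proportion at most $\exp(-cn^{1/4})$ of the charges.
Lastly, every system has $O(n^2k^4)$ equilibria which are non-degenerate with a margin $e^{-k}$.

\medskip
\noindent AMS classification scheme number: 78A30, 31B05, 14P10, 60G60

\section{Introduction}

The problem of counting the points where the field of $n$ fixed charges vanishes (the \emph{equilibria}) goes back to Maxwell \cite[\S113]{M}, who proposed the bound $(n-1)^2$.
It was raised again by Morse and Cairns \cite{MC69}, and then by Gabrielov, Novikov and Shapiro \cite{GNS07}.
The bound holds for three positive charges (see \cite{MoC26} and the references given there), but Arathoon, Ball and Kvalheim \cite{ABK26} found five charges with at least $24$ equilibria.
Charges of one sign always have finitely many equilibria \cite{EP26}.

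For large $n$, the upper bounds are far from Maxwell's.
The bound $4^{n^2}(3n)^{2n}$ of \cite{GNS07} was lowered to a simple exponential by Zolotov \cite{Z23}, and to $2^n(3n-2)^3$ by Edelsbrunner, Fillmore and Oliveira \cite{EFO25}.
In this paper we keep the sites arbitrary, and we determine the order of growth for typical values of the charges.
We do not obtain a polynomial bound for all the equilibria of all systems.
Our results show that a family of systems with superpolynomially many isolated equilibria would have to be superexponentially degenerate.

In Section 2, we cut the space into zones, each with one length scale, and we recall some tools.
The decomposition uses nested nets, as in computational geometry \cite{HM06}.

Section 3 deals with random charges, in any dimension and for any Riesz or logarithmic potential.
The mean number of equilibria of centred Gaussian charges is at most linear (Theorem \ref{mean}).
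For charges of bounded density, which may all be positive or lie in very short intervals, the number is linear up to logarithms with high probability (Theorem \ref{tail}).
The constants do not depend on the sites, which may be clustered on any number of scales.

In Section 4, both the sites and the charges are arbitrary.
We prove that Maxwell's quadratic order holds for the uniformly non-degenerate equilibria of a Coulomb field (Theorem \ref{regular}).

The idea of counting the stable zeros of a map by means of a Taylor polynomial is that of Yomdin's quantitative Sard theory \cite{Y83}; see also the coarse B\'ezout theorem of \cite{BP22}.
It cannot reach all the zeros of a general analytic map \cite{CS72}.
The proof of Proposition \ref{degree} is a power sum argument in the manner of Tur\'an \cite{T84}.
For fewnomial systems, where the general bounds are also exponential, a polynomial bound on average is proved in \cite{BET19}.

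\section{The point charges system}

\subsection{Equations of equilibrium}

Let $n\geq2$ and $p>1$, and let $a_1,\dots,a_n$ be distinct points of $\R^d$, the \emph{sites}.
The field of the non-zero charges $q_1,\dots,q_n$ is
$$
F(x)=\sum_{i=1}^n q_i\,e(x-a_i),\qquad e(z)=\frac{z}{|z|^p}.
$$
The Coulomb case is $d=p=3$.
An \emph{equilibrium} is a zero of $F$, and $\rho(x)$ denotes the distance from $x$ to the set of sites.
The letters $C,c$ denote positive constants which depend only on $d$ and $p$, and may change from line to line.

Collinear charges may have circles of equilibria, so we let $N$ be the number of connected components of the set of equilibria.
Let $r-1$ be the dimension of the affine span $\Pi$ of the sites.
If $d>r$, the rotations about $\Pi$ preserve the set of equilibria.
Their orbits are connected, and all meet a fixed affine space of dimension $r$ containing $\Pi$.
It is then enough to count the equilibria in that space.
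We assume from now on that
$$
d=r-1\quad\mbox{or}\quad d=r,
$$
and we bound the number of equilibria itself.
We write $N(U)$ for the number of equilibria in a set $U$.

\subsection{Decomposition of the space}
\label{zones}

Define subsets $S_m$, $m\in\Z$, of the set of sites as follows.
If $2^m$ is smaller than all the mutual distances, $S_m$ contains every site.
Then $S_{m+1}$ is a maximal subset of $S_m$ whose mutual distances are at least $2^{m+1}$.
Every site is at distance less than $2^{m+1}$ from $S_m$.
To each pair $(a,m)$ with $a\in S_m$ we attach the \emph{zone}
$$
Z(a,m)=\{x\mid \rho(x)\geq2^m,\ |x-a|\leq2^{m+2}\}.
$$
The zones cover the complement of the sites.
They are always counted by their labels $(a,m)$.

Let $j\geq3$ be an integer, $a$ a site and $m\in\Z$.
We say that $(a,m)$ is \emph{$j$-isolated} if no site $b$ satisfies $2^{m-j}\leq|b-a|\leq2^{m+j}$.

\begin{prop}
\label{net}
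At most $(4j+8)n$ zones are not $j$-isolated.
\end{prop}
\proof
Fix $m$ and put $S=S_{m-j-2}\setminus S_{m+j+2}$.
Let $a\in S_m$, and let $b$ be a site with $2^{m-j}\leq|b-a|\leq2^{m+j}$.
If $a\notin S_{m+j+2}$, then $a\in S$.
Otherwise choose $b'\in S_{m-j-2}$ with $|b'-b|<2^{m-j-1}$.
We have $0<|b'-a|<2^{m+j+1}$.
Since the points of $S_{m+j+2}$ are at least $2^{m+j+2}$ apart, $b'$ belongs to $S$ and determines $a$.
So there are at most $2(\#S_{m-j-2}-\#S_{m+j+2})$ possible $a$, and the sum over $m$ telescopes.
\ep

A \emph{run} is a maximal family of $3$-isolated zones with the same $a$ and consecutive values of $m$.
For each $a$, the set $\{m\mid a\in S_m\}$ is an interval.
Hence there are at most $21n$ runs, by Proposition \ref{net}.
For a $3$-isolated pair, we call $a_i$ \emph{inner} if $|a_i-a|<2^{m-3}$ and \emph{outer} otherwise.
This partition is constant along a run.

Let $\Delta_s$ be the closed polydisc of radius $s$ in $\C^d$.
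An \emph{admissible cube} is a set
$$
Q=\{x(\xi)=x_0+\eta\rho(x_0)\xi\mid \xi\in[-1,1]^d\},
$$
where $x_0$ is not a site.
The constant $\eta=\eta(d,p)\leq1/(2\sqrt d)$ is chosen so small that:

\noindent - the functions $\omega_i(\xi)=|x_0-a_i|^p/|x(\xi)-a_i|^p$ extend holomorphically to a neighbourhood of $\Delta_4$, with $|\omega_i-1|\leq1/4$;

\noindent - a harmonic function bounded by $1$ on the ball $B(x_0,\rho(x_0)/2)$ extends, in the variable $\xi$, to a holomorphic function bounded by $C$ on $\Delta_4$.

\noindent Each zone is covered by at most $C$ admissible cubes.

\subsection{Tools}

We use two classical results.
The \emph{complexity} of a semialgebraic set is a bound for the number and the degrees of the polynomials which describe it.

\medskip
\noindent\textbf{Milnor's bound} \cite{Mi64}.
\textit{A subset of $\R^d$ defined by polynomial equations of degree at most $D$ has at most $D(2D-1)^{d-1}$ connected components.}

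\medskip
\noindent\textbf{The Yomdin--Gromov lemma} \cite{G87,B08}.
\textit{A semialgebraic set $X\subset[-1,1]^s$ of dimension at most $r$ is the union of the images of finitely many semialgebraic maps $\varphi:(0,1)^r\to X$ of class $C^2$, whose derivatives of orders $1$ and $2$ are bounded by $1$.
The number and the complexity of these maps are bounded in terms of $s$, $r$ and the complexity of $X$.}

\medskip
In particular, the number of connected components of a fibre of $\varphi$ is bounded in the same terms.

Let $f$ be holomorphic and bounded by $1$ on $\Delta_3$, and let $\tilde f$ be the sum of the terms of degree less than $D$ of its Taylor series.
The homogeneous terms of $f$ are bounded by $1$ on $\Delta_3$, so
\begin{equation}
\label{taylor}
|f-\tilde f|\leq3\,(2/3)^D\quad\mbox{on }\Delta_2.
\end{equation}
The next proposition carries zeros from a map to its approximation.

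\begin{prop}
\label{persist}
Let $\Omega\subset\R^s$ be open, $L\geq1$, $0<\gamma\leq1/(8L)$ and $\tau\in\R^s$.
Let $f:\Omega\to\R^s$ be of class $C^2$ with $\|d^2f\|\leq L$, and let $g$ be continuous with $|f-g|\leq\gamma^3$.
Let $U$ be the set of points $u\in f^{-1}(\tau)$, at distance at least $\gamma$ from $\partial\Omega$, such that $|df_u v|\geq\gamma|v|$ for all $v$.
Then there is an injection $u\mapsto u'$ from $U$ to $g^{-1}(\tau)$ such that $|df_{u'}v|\geq\gamma|v|/2$ for all $v$.
\end{prop}
\proof
Let $u\in U$.
For $|w-u|\leq\gamma/(2L)$ we have $\|df_u^{-1}df_w-\Id\|\leq1/2$.
Hence $f$ is injective on this ball, and $|df_wv|\geq\gamma|v|/2$ there.
The closed balls of radius $\gamma/(4L)$ about the points of $U$ are therefore disjoint.
The map $w\mapsto w-df_u^{-1}(g(w)-\tau)$ sends the ball about $u$ into itself, since $\gamma/(8L)+\gamma^2\leq\gamma/(4L)$.
Brouwer's theorem gives $u'$.
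\ep

\section{Equilibria of typical charges}

In this section $q_i=\sigma_it_i$, where the $\sigma_i$ are arbitrary non-zero numbers and the $t_i$ are independent random variables.
We consider two cases together.

\noindent - \emph{Gaussian case}: the $t_i$ are standard Gaussian variables. We put $\Lambda=1$.

\noindent - \emph{Bounded case}: each $t_i$ has a density bounded by $1$, and $|t_i|\leq K$ with $K\geq1$. We put $\Lambda=nK$.

\subsection{Equilibria in a cube}

The fields of the different charges may be nearly coplanar or nearly parallel on a cube.
To obtain a uniform estimate, we lift the equation to $\R^{d+1}$, where each charge acts in a fixed direction.

\begin{prop}
\label{cube}
For every admissible cube $Q$ and every integer $D\geq1$,
$$
\PP\bigl(N(Q)>CD^d\bigr)\leq C\Lambda^{d+1}e^{-cD}.
$$
\end{prop}
\proof
We may assume that $D$ is larger than a constant.
Put $b_i=\sigma_i|x_0-a_i|^{-p}(1,a_i)\in\R^{d+1}$.
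These vectors span a space $W$ of dimension $r$.
The point $x(\xi)$ is an equilibrium if and only if
\begin{equation}
\label{lift}
\sum_i t_i\,\omega_i(\xi)\,b_i\in\R\,(1,x(\xi)).
\end{equation}

First, we choose an isomorphism $T:W\to\R^r$, we put $\beta_i=Tb_i$, and we split $t$ into independent parts $\tau\in\R^r$ and $t'\in\R^n$.

In the bounded case, choose $r$ indices, forming a set $I$, for which the volume spanned by $(b_i)_{i\in I}$ is maximal.
Let $T$ send these vectors to the canonical basis.
By Cramer's rule, all the coordinates of all the $\beta_i$ lie in $[-1,1]$.
Let $\tau=(t_i)_{i\in I}$, let $t'$ be $t$ with these coordinates replaced by $0$, and let $A=\mathrm{diag}(\omega_i)_{i\in I}$.

In the Gaussian case, choose $T$ such that $\sum\beta_i\beta_i^{\sf T}=\Id$.
Let $\tau=\sum t_i\beta_i$, $t_i'=t_i-\beta_i\cdot\tau$ and $A=\sum\omega_i\beta_i\beta_i^{\sf T}$.
Then $\tau$ is a standard Gaussian vector, independent of $t'$.

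In both cases $\tau$ has a density bounded by $1$, $\|A-\Id\|\leq1/4$ on $\Delta_4$, and
$$
\sum_i t_i\omega_i\beta_i=A\tau+B,\qquad B=\sum_i t_i'\omega_i\beta_i.
$$
For $M\geq1$, let $H_M$ be the event that $|\tau|\leq M$ and $\sup_{\Delta_3}|B|\leq M$.
We shall prove that
\begin{equation}
\label{cond}
\PP\bigl(H_M\mbox{ and }N(Q)>CD^d\bigr)\leq CM^re^{-D/8}.
\end{equation}
In the bounded case, $H_M$ is certain for $M=CnK$, so (\ref{cond}) gives the proposition.
In the Gaussian case, $t'$ is an orthogonal projection of $t$, so $\E|B(\xi)|^2\leq\sum|\omega_i|^2|\beta_i|^2\leq2r$ on $\Delta_4$.
Cauchy's formula gives $\E\sup_{\Delta_3}|B|\leq C$.
Thus $H_M$ fails with probability at most $C/M$, and we take $M=e^{D/(8r+8)}$.

To prove (\ref{cond}), fix $t'$ with $\sup_{\Delta_3}|B|\leq M$.
Consider
$$
\hat X=\{(\xi,y)\in[-2,2]^d\times\R^r\mid T^{-1}y\in\R\,(1,x(\xi))\},\qquad X=\hat X\cap[-1,1]^{d+r}.
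$$
The condition on $(\xi,y)$ consists of $d$ quadratic equations, so the complexity of $X$ is bounded.
If $d=r-1$, then $\hat X$ has dimension $r$.
If $d=r$, it is the union of $\{y=0\}$ and of a family of lines over $\{x(\xi)\in\Pi\}$, so it again has dimension $r$.
Put
$$
\Phi(\xi,y)=A(\xi)^{-1}\bigl(3y-B(\xi)/M\bigr).
$$
The $C^2$ norm of $\Phi$ on $[-1,1]^{d+r}$ is at most $C$.
Assume that $|\tau|\leq M$.
By (\ref{lift}), an equilibrium $x(\xi)\in Q$ gives the point $(\xi,(A\tau+B)/(3M))$ of $X$, at which $\Phi=\tau/M$.
Therefore
\begin{equation}
\label{charts}
N(Q)\leq\sum_\varphi\#(\Phi\circ\varphi)^{-1}(\tau/M),
\end{equation}
where $\varphi$ runs over the maps given by the Yomdin--Gromov lemma for $X$.

Next, define $\tilde\Phi$ like $\Phi$, with the truncated series $\tilde A,\tilde B$ in place of $A,B$.
By (\ref{taylor}), $\tilde A$ is invertible on $\Delta_2$, and $|\Phi-\tilde\Phi|\leq\gamma^3$ on $X$ with $\gamma=Ce^{-D/8}$.
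The map $\tilde\Phi:\hat X\to\R^r$ is semialgebraic, so its fibre over $\tau/M$ is finite for almost every $\tau$.
This fibre projects bijectively onto the set of solutions $\xi\in[-2,2]^d$ of
$$
T^{-1}\bigl(\tilde A(\xi)\tau+\tilde B(\xi)\bigr)\in\R\,(1,x(\xi)),
$$
a system of polynomial equations of degree at most $D$.
When the fibre is finite, the solutions in $[-1,1]^d$ are isolated in $\R^d$.
By Milnor's bound, the fibre then has at most $CD^d$ points in $X$.

Lastly, fix $\varphi$ and put $f=\Phi\circ\varphi$, $g=\tilde\Phi\circ\varphi$.
Consider the points of $(0,1)^r$ which are within $\gamma$ of the boundary, or at which the least singular value of $df$ is less than $\gamma$.
The integral of $|\det df|$ over this set is at most $C\gamma$, so its image by $f$ has measure at most $C\gamma$.
If $\tau/M$ is outside this image, Proposition \ref{persist} injects the whole of $f^{-1}(\tau/M)$ into $g^{-1}(\tau/M)$.
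At each point $u'$ so obtained, $d\varphi$ is injective, so $u'$ is isolated in its fibre of $\varphi$.
Hence at most $C$ of these points have the same image in $X$.

By (\ref{charts}), we get $N(Q)\leq CD^d$ unless $\tau/M$ lies in a set of measure at most $C\gamma$ which depends only on $t'$.
Since $\tau/M$ is independent of $t'$ and has a density bounded by $M^r$, this proves (\ref{cond}).
\ep

\subsection{Zones without equilibria}

There are infinitely many zones, and we must show that few of them matter.
For a $3$-isolated zone $Z(a,m)$, we measure the inner and the outer fields by
$$
u=2^{m(1-p)}\Bigl(\sum_{\rm inner}\sigma_i^2\Bigr)^{1/2},\qquad
v=\Bigl(\sum_{\rm outer}\sigma_i^2\,|a-a_i|^{2-2p}\Bigr)^{1/2}.
$$
The zone is said to be \emph{$j$-quiet} if it is $j$-isolated and $\min(u,v)\leq2^{-j}\max(u,v)$.
A $(j+1)$-quiet zone is $j$-quiet.
Since $n\geq2$, no zone is $j$-quiet for all $j$.

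\begin{prop}
\label{quiet}
Let $j\geq3$.

\noindent $\bullet$ At most $Cnj$ zones are not $j$-quiet.

\noindent $\bullet$ A $j$-quiet zone contains an equilibrium with probability at most $C\Lambda2^{-j/2}$.
\end{prop}
\proof
(i) Along a run, $v/u$ is either zero or a geometric progression of ratio $2^{p-1}>1$.
It lies between $2^{-j}$ and $2^j$ for at most $Cj$ values of $m$.
There are at most $21n$ runs, and Proposition \ref{net} counts the zones which are not $j$-isolated.

(ii) Write
$$
F(x)=q_{\rm in}\,e(x-a)+F_{\rm out}+R(x),
$$
where $q_{\rm in}=\sum_{\rm inner}q_i$, $F_{\rm out}=\sum_{\rm outer}q_ie(a-a_i)$ and $R=\sum q_iR_i$.
Here $R_i=e(x-a_i)-e(x-a)$ for an inner site, and $R_i=e(x-a_i)-e(a-a_i)$ for an outer one.
Put $x=a+2^mw$, so that the zone lies in the shell $1\leq|w|\leq4$.
On this shell, $R_i$ and its derivatives in $w$ of order at most $d$ are bounded by $C2^{-j}2^{m(1-p)}$ for an inner site, and by $C2^{-j}|a-a_i|^{1-p}$ for an outer one.
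In the Sobolev space $H^d$ of the shell, this gives $\sum\|\sigma_iR_i\|^2\leq C4^{-j}(u^2+v^2)$.
We use the orthogonality of the $t_i$ in the Gaussian case, and the Cauchy--Schwarz inequality in the bounded case.
With the Sobolev embedding and the notation $Y=2^{m(1-p)}|q_{\rm in}|$, we obtain
$$
\E\sup|R|\leq C\Lambda2^{-j}(u+v),\qquad \E Y\leq\Lambda u,\qquad \E|F_{\rm out}|\leq\Lambda v.
$$
Moreover, for $\varepsilon>0$,
\begin{equation}
\label{small}
\PP(Y\leq\varepsilon u)\leq C\Lambda\varepsilon,\qquad
\PP(|F_{\rm out}|\leq\varepsilon v)\leq C\Lambda\varepsilon\quad\mbox{if }v\neq0.
\end{equation}
Indeed, in the Gaussian case $2^{m(1-p)}q_{\rm in}$ has variance $u^2$, and some coordinate of $F_{\rm out}$ has variance at least $v^2/d$.
In the bounded case, fix all the $t_i$ except the one with the largest coefficient.
That one must then lie in an interval of length $2\sqrt n\,\varepsilon$.

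Suppose that $v\leq2^{-j}u$.
An equilibrium in the zone forces $4^{1-p}Y\leq|F_{\rm out}|+\sup|R|$.
By Markov's inequality, the right-hand side exceeds $2^{-j/2}u$ with probability at most $C\Lambda2^{-j/2}$.
The first estimate in (\ref{small}) then gives the result.
If $u\leq2^{-j}v$, an equilibrium forces $|F_{\rm out}|\leq Y+\sup|R|$, and we conclude in the same way with the second estimate.
\ep

\subsection{Counting results}

\begin{theo}
\label{mean}
For any sites, and independent centred Gaussian charges with any non-zero variances,
$$
\E N\leq Cn.
$$
\end{theo}
\proof
By Proposition \ref{cube}, $\E N(Z)^2\leq C$ for every zone $Z$.
If $Z$ is $j$-quiet, Proposition \ref{quiet} and the Cauchy--Schwarz inequality give $\E N(Z)\leq C2^{-j/4}$.
At most $Cn$ zones are not $3$-quiet, and at most $Cnj$ are $j$-quiet without being $(j+1)$-quiet.
Hence $\E N\leq Cn+C\sum_{j\geq3}nj2^{-j/4}\leq Cn$.
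\ep

\begin{theo}
\label{tail}
In the bounded case, for any sites and any $k\geq\log(nK)$,
$$
\PP\bigl(N>Cnk^{d+1}\bigr)\leq e^{-k}.
$$
\end{theo}
\proof
Note that $k\geq\log2$ and $n\leq\Lambda\leq e^k$.
Let $J=\lceil C_1k\rceil$, with $C_1$ a large constant.
The probability that some $J$-quiet zone contains an equilibrium is at most
$$
C\sum_{j\geq J}nj\Lambda2^{-j/2}\leq e^{-k}/2.
$$
The other zones are covered by $CnJ$ admissible cubes, which do not depend on $t$.
By Proposition \ref{cube}, the probability that one of them contains more than $CJ^d$ equilibria is at most $CnJ\Lambda^{d+1}e^{-cJ}\leq e^{-k}/2$.
Outside these two events, $N\leq CnJ^{d+1}$.
\ep

For Maxwell's problem, this has the following consequences.

\begin{coro}
\label{maxwell}
Let $d=p=3$, and let the sites be arbitrary.

\noindent $\bullet$ Let $q_1,\dots,q_n$ be any non-zero charges and $0<\delta<1$.
In the box $|q_i'-q_i|\leq\delta|q_i|$, all the charges $q'$, except a proportion at most $\delta/n$, satisfy $N\leq Cn\log^4(n/\delta)$.

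\noindent $\bullet$ For $n\geq C$, the proportion of the charges in $[0,1]^n$, or in $[-1,1]^n$, for which $N>(n-1)^2$ is at most $\exp(-cn^{1/4})$.
\end{coro}
\proof
(i) Take $\sigma_i=\delta q_i$, $t_i$ uniform on $[\delta^{-1}-1,\delta^{-1}+1]$, $K=2/\delta$ and $k=\log(nK)$.

(ii) Take $\sigma_i=K=1$ and $k=cn^{1/4}$.
\ep

\rmk
The factor $n$ cannot be lowered in either theorem.
For collinear sites, there is an equilibrium between any two consecutive charges of the same sign, so $\E N\geq(n-1)/2$ in the Gaussian case.
If the sites span $\R^d$, then $q\mapsto F(x)$ is onto for every $x$, so the equilibria are almost surely non-degenerate by Sard's theorem.
For positive charges, their indices add up to $1-n$, and thus $N\geq n-1$.

\section{Equilibria of arbitrary charges}

We now take $d=p=3$, and the charges are no longer random.
We have $F=-\nabla V$, where $V=\sum q_i/|x-a_i|$ is harmonic.

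\subsection{Regular equilibria}

The size of the field around $x$ is measured by
$$
M(x)=\sup\{|F(y)|\mid |y-x|\leq4\rho(x),\ \rho(y)\geq\rho(x)/4\}.
$$

\begin{define}
Let $k\geq1$.
An equilibrium $x$ is \emph{$k$-regular} if $\rho(x)|dF_xw|\geq e^{-k}M(x)|w|$ for all $w\in\R^3$.
\end{define}

Every non-degenerate equilibrium is $k$-regular for some $k$.
The notion is invariant under similarities and under multiplication of the charges by a common factor.
Note that $M(x)$ involves only the total field, which may be much smaller than the fields of the individual charges.

\begin{prop}
\label{local}
A zone contains at most $Ck^3$ equilibria which are $k$-regular.
\end{prop}
\proof
It suffices to treat an admissible cube $Q$ of centre $x_0$.
Let $M_0>0$ be the supremum of $|F|$ on $B(x_0,\rho(x_0)/2)$.
For $x\in Q$, we have $\rho(x_0)/2\leq\rho(x)\leq2\rho(x_0)$ and $M(x)\geq M_0$.
The map $f(\xi)=F(x(\xi))/M_0$ is holomorphic and bounded by $C$ on $\Delta_4$.
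At a $k$-regular equilibrium, the least singular value of $df$ is at least $\gamma=ce^{-k}$.
By (\ref{taylor}) and Cauchy's estimates, a truncation $\tilde f$ of degree at most $Ck$ is within $\gamma^3$ of $f$ in the $C^1$ norm on $(-3/2,3/2)^3$.
Proposition \ref{persist} injects the $k$-regular equilibria of $Q$ into the non-degenerate zeros of $\tilde f$.
Milnor's bound concludes the proof.
\ep

\subsection{The multipole expansion}

Fix a run, and translate its centre $a$ to $0$.
Let $\mathcal J$ be the largest interval of integers $m$ which contains the scales of the run and on which $(a,m)$ is $3$-isolated.
On the union of the shells $2^{m-3}<|x|<2^{m+3}$, $m\in\mathcal J$, we have
$$
V=\sum_{l\in\Z}V_l,
$$
where $V_l$ is harmonic and homogeneous of degree $l$.
Let $c_l$ be the quadratic mean of $V_l$ on the unit sphere.
For $m\in\mathcal J$, put $h(m)=\max_{l\neq0}c_l2^{ml}>0$.
Let $l(m)$ be the largest non-zero index at which this maximum is attained.

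\begin{prop}
\label{degree}
The function $l(m)$ is non-decreasing, and $|l(m)|\leq Cn$.
\end{prop}
\proof
The first statement holds because $\log_2h$ is a maximum of affine functions of slopes $l$.

Let $\zeta=w+iw'$, where $(w,w')$ runs over the orthonormal pairs of $\R^3$ with the invariant probability measure.
We have $\zeta\cdot\zeta=0$, and $|\zeta\cdot b|\leq|b|$ for real $b$.
For $l\geq1$, put
$$
s_l(\zeta)=\sum_{\rm outer}\frac{q_i}{|a_i|}\,z_i^l,\qquad z_i=\frac{2^m\,\zeta\cdot a_i}{|a_i|^2},\qquad |z_i|\leq\frac18.
$$
The expansion of $1/|x-a_i|$ in Legendre polynomials $P_l$ shows that $s_l(\zeta)$ is $V_l(2^m\zeta)$ divided by the leading coefficient of $P_l$.
The harmonic polynomials of degree $l$ form an irreducible representation of $SO(3)$.
By Schur's lemma, the quadratic mean of $s_l$ is $\kappa_lc_l2^{ml}$, where $\kappa_l$ depends only on $l$.
Testing on a zonal harmonic gives
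$$
\kappa_l^2=(2l+1)\int_0^1(1-t^2)^l\,dt\in[1,2l+1].
$$

Now $\sum_{l\geq1}s_lz^l=P(z)/\prod(1-z_iz)$, where $P$ is a polynomial of degree at most $n$.
Multiplying by the denominator, we see that the moduli of the coefficients of $P$ add up to at most $(9/8)^n(|s_1|+\dots+|s_n|)$.
On the circle $|z|=4$, the denominator has modulus at least $2^{-n}$.
Cauchy's estimate gives
$$
|s_l|\leq9^n4^{-l}\bigl(|s_1|+\dots+|s_n|\bigr).
$$
Taking quadratic means, we get $c_l2^{ml}\leq9^n4^{-l}n\sqrt{2n+1}\,h(m)$.
This is less than $h(m)$ for $l>Cn$.

For the negative indices, take $s_l=2^{-m}\sum_{\rm inner}q_iz_i^l$ with $z_i=2^{-m}\zeta\cdot a_i$.
Again $|z_i|\leq1/8$, and the quadratic mean of $s_l$ is $\kappa_lc_{-l-1}2^{-m(l+1)}$.
The same estimate applies.
\ep

\subsection{Counting result}

\begin{theo}
\label{regular}
For any $n$ sites in $\R^3$, any non-zero charges and any $k\geq1$, the Coulomb field has at most $Cn^2k^4$ equilibria which are $k$-regular.
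\end{theo}
\proof
Let $j=\lceil C_1k\rceil$, with $C_1$ a large constant.
We set aside the zones which are not $(j+3)$-isolated.
For each remaining zone, $m-j$ and $m+j$ belong to the interval $\mathcal J$ of its run.
We also set aside the zones for which $l(m-j)\neq l(m+j)$.
By Proposition \ref{degree}, there are at most $Cnj$ of these in each run.
With Proposition \ref{net}, we have set aside at most $Cn^2j$ zones.
By Proposition \ref{local}, it remains to show that the other zones contain no $k$-regular equilibrium.

Let $x$ be an equilibrium in such a zone, with $a=0$, and put $l=l(m\pm j)$.
Let $|x|/2\leq s\leq2|x|$, so that $2^{m-1}\leq s\leq2^{m+3}$.
The maximality of the term $l$ at the scales $m\pm j$ gives
\begin{equation}
\label{dom}
c_{l'}s^{l'}\leq2^{-(j-3)|l'-l|}\,c_ls^l\qquad\mbox{for all }l'\neq0.
\end{equation}
We have $|l'|\leq|l|(1+|l'-l|)$.
So for large $j$, the quadratic mean of $y\cdot\nabla V=\sum l'V_{l'}$ on the sphere $|y|=s$ is at least $c_ls^l/2$.
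This sphere lies in the set which defines $M(x)$, since the zone is $(j+3)$-isolated.
Hence $c_ls^l\leq2sM(x)$.

Consider the harmonic function
$$
G(y)=y\cdot\nabla V-l\,(V-V_0)=\sum_{l'\neq0}(l'-l)V_{l'}.
$$
By (\ref{dom}), its quadratic mean on each of these spheres is at most $C2^{-j}|x|M(x)$.
The interior gradient estimate gives $|\nabla G(x)|\leq C2^{-j}M(x)$.
Since $\nabla V(x)=0$, we have $\nabla G(x)=-dF_x\,x$.
As $\rho(x)\leq|x|$, the unit vector $w=x/|x|$ satisfies
$$
\rho(x)|dF_xw|\leq C2^{-j}M(x)<e^{-k}M(x).
$$
Thus $x$ is not $k$-regular.
\ep

\subsection{Conclusion}

With the worst choice of sites, the number of equilibria of typical charges is of order $n$.
This holds exactly for the Gaussian mean, and up to a power of $\log n$ for positive charges.

Whether the number of isolated equilibria of every system is bounded by a polynomial in $n$ is not decided here.
Suppose that a family of systems had superpolynomially many.
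By Coroll. \ref{maxwell}, for each fixed $b$, most relative changes of the charges of size $\exp(-n^b)$ would leave only polynomially many.
By Theorem \ref{regular}, all but polynomially many of these equilibria would fail to be $n^b$-regular.

\end{document}
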